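\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}{\noindent\emph{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{intheorem}{Informal Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\fr}{\mathrm{frac}}

\title{Linear Programming Duality Is Complete\\ for the Efficiency of Simultaneous Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When many mechanisms run side by side, their price of anarchy (PoA) is bounded by smoothness, by dual fitting or by ad hoc deviations. Matching examples are known for some auction formats, but no method has been known to give the right answer for an arbitrary mechanism.

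We give such a method. For any family of deterministic mechanisms we write a configuration linear program. Each column describes a single mechanism and involves no valuations or priors. For fractionally subadditive (XOS) players, the dual value \emph{equals} the worst-case efficiency of $\epsilon$-Bayes-Nash equilibria as $\epsilon\to0$. For subadditive players, level $K$ of a hierarchy of such programs is within $2/K$ of this quantity. It follows that, for both classes and every mechanism, the PoA with independent private valuations is the same as with full information. As an application, $\mu$-covered pay-your-bid mechanisms, such as greedy auctions, obtain at least $(1-2e^{-\mu})/\mu$ of the optimal welfare with subadditive players. This nearly matches the known guarantee $(1-e^{-\mu})/\mu$ for XOS players.
\end{abstract}

\section{Introduction}

The price of anarchy \cite{KP} compares the worst equilibrium of a game with an optimal outcome. For congestion games we know how to determine it. Roughgarden \cite{R-intrinsic} proved that, for every set of cost functions, the best smoothness bound is tight. One inequality about one resource therefore settles the efficiency of the whole class.

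In auctions, the counterpart of a congestion game is a market in which many mechanisms run simultaneously and each player values the union of what it wins. Here the theory has been one-sided. Smooth mechanisms compose when players have XOS valuations \cite{ST}, but smoothness is only a sufficient condition. Better bounds have been found by other arguments, for subadditive players in item-bidding auctions \cite{FFGL} and for XOS players in all-pay auctions \cite{CST}. Finding methods beyond smoothness, and carrying duality methods over to incomplete information, are among the directions raised in the survey \cite{RST}. Thang \cite{Thang} showed that configuration LPs express both smooth and non-smooth arguments, and proposed duality as a way to characterize the efficiency of games.

A characterization needs a converse: if no dual solution proves a bound, then the bound should be false. In this paper we give a formulation for which the converse holds.

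\subsection{A primal-dual approach}

Consider several imaginary \emph{clones} of a player. Each clone plays against opponents sampled from the equilibrium. It does not see the samples it faces, but it sees all other samples. No clone can do better than a best response. Suppose that the bundles of $k$ clones always cover a set $Z$. By subadditivity, the expected value of $Z$ is at most $k$ times the player's utility plus the payments of the clones. Such a cover can be arranged separately in each mechanism. The argument of Feldman, Fu, Gravin and Lucier \cite{FFGL} is the case of two clones, each bidding the prices faced by the other.

Our formulation adds three ingredients. There may be any number of clones. They may share the samples of some opponents and not of others. Finally, they are asked to cover the player's \emph{equilibrium} bundle as well as its optimal bundle. The last requirement rules out action distributions that no valuation could justify.

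The main work is to show that there is no other obstruction. From a solution of the primal we build a large market indexed by a long code, in which the equilibrium actions are the dictator functions. A deviation can depend noticeably on only a few of the opponents' dictators. Against all the others it behaves like a clone.

\subsection{Overview of Results}

We write the PoA as a number in $[0,1]$, so larger is better. It is the limit, as $\epsilon\to0$, of the worst efficiency of finitely supported $\epsilon$-equilibria. Smoothness and dual-fitting proofs apply to $\epsilon$-equilibria automatically, so this is the quantity that they can hope to match. We do not claim that the profiles we construct are exact equilibria.

\paragraph{Completeness.} Our main result holds for every family of deterministic mechanisms in which payments are non-negative and players may withdraw.

\begin{intheorem}
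For XOS players, the PoA of simultaneous composition equals the dual value of a configuration LP. For subadditive players, the LP with at most $K$ clones determines the PoA to within $2/K$.
\end{intheorem}

Thus every guarantee strictly below the PoA has a proof by one inequality about single mechanisms. In the other direction, inefficiency can be proved from action distributions alone, without constructing valuations or checking best responses.

\paragraph{Incomplete information.} Dual solutions bound Bayesian equilibria, while our matching instances have full information. This gives an extension theorem with no smoothness hypothesis.

\begin{intheorem}
For XOS or subadditive players, the PoA of simultaneous composition with independent private valuations equals the PoA of mixed equilibria with full information.
\end{intheorem}

For a single mechanism the two can differ. Mixed equilibria of one first-price auction are efficient, but its Bayes-Nash equilibria need not be \cite{CKST}.

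\paragraph{Pay-your-bid mechanisms.} A pay-your-bid mechanism is $\mu$-covered if the threshold bids of any allocation sum to at most $\mu$ times the revenue. For XOS players the known guarantee is $(1-e^{-\mu})/\mu$ \cite{ST,HHT}. For subadditive players the argument of \cite{FFGL} gives $1/(2\mu)$. More clones remove almost all of this loss when $\mu$ is large.

\begin{intheorem}
With subadditive players, $\mu$-covered mechanisms have PoA at least $(1-2e^{-\mu})/\mu$. For $1\le\mu\le3/2$, the worst PoA of such mechanisms is exactly $\frac13+\frac1{6\mu}$.
\end{intheorem}

\subsection{Related works}

Kulkarni and Mirrokni \cite{KM} and Thang \cite{Thang} relax the optimization problem of a given instance and fit a dual solution to an equilibrium. Our primal relaxes the search for a bad instance instead. In this respect it is closer to the programs of Nadav and Roughgarden \cite{NR} and Bil\`o \cite{Bilo}, and to the exact programs for generalized congestion games of Chandan, Paccagnan and Marden \cite{CPM}. Kroll, Sch\"afer and Tsikiridis \cite{KST} recently used an LP to bound liquid welfare in several auction formats.

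The extension theorems of \cite{R-incomplete,ST} assume smoothness. The device of sampling the other players' valuations, which we also use, goes back to Christodoulou, Kov\'acs and Schapira \cite{CKS}.

On the negative side, Christodoulou, Kov\'acs, Sgouritsa and Tang \cite{CKST} gave exact full-information equilibria that match the Bayesian bounds for first-price item bidding. They also treated subadditive players in a class of highest-bid-wins auctions. They suggested that smoothness may be tight for certain classes of auctions, with mixed equilibria as the base class. Our theorem confirms the role of mixed equilibria for all mechanisms, with a richer kind of proof in place of smoothness. Roughgarden \cite{R-barriers} derived inefficient $\epsilon$-equilibria from communication lower bounds. That method gives one barrier for all simple auctions and does not determine the PoA of a given one.

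Turning a solution of a relaxation into a hard instance through long codes and low-degree influences is an idea from hardness of approximation, notably Raghavendra \cite{Rag}. We use no complexity assumption. The link between XOS functions and fractional covers is due to Feige \cite{Feige}.

\subsection{Organization of Paper}

Section~\ref{sec:lp} gives the formulation and shows that dual solutions bound the PoA. Section~\ref{sec:complete} proves the converse. Section~\ref{sec:pyb} treats pay-your-bid mechanisms.

\section{A Configuration LP for Simultaneous Mechanisms}\label{sec:lp}

\paragraph{Model.} Fix $n\ge2$ players. A \emph{mechanism} has a finite set of goods and an arbitrary action set for each player. At an action profile $a$, player $i$ receives a bundle $x_i(a)$ and pays $p_i(a)\ge0$. Each player can \emph{withdraw}, that is, it has an action with which it never pays. The tuples $x(a)$ are the \emph{allocations} of the mechanism.

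Fix a family $\mathcal M$ of mechanisms. To avoid trivialities, assume that each player receives a good at some profile of some member. A \emph{market} is a finite list of members of $\mathcal M$, with repetitions allowed and with disjoint copies of the goods. The players act in all of them simultaneously. Player $i$ receives the union $X_i$ of its bundles, and its utility is $v_i(X_i)$ minus its total payment.

Valuations are monotone and satisfy $v(\emptyset)=0$. A valuation is \emph{subadditive} (SA) if $v(S\cup T)\le v(S)+v(T)$. It is \emph{XOS} if it is a maximum of non-negative additive functions. Valuations are drawn independently, and a strategy maps a valuation to a distribution over action vectors. As in \cite{Thang} we work in a discrete setting: all distributions have finite support. Action sets may be infinite.

For a strategy profile, let $W_i=\E[v_i(X_i)]$ and let $P_i$ be the expected payment of $i$. Let $u_i\ge0$ be the expectation over $v_i$ of the supremum of the expected utilities that $i$ can get against the others' strategies. The \emph{regret} of $i$ is $R_i=u_i-(W_i-P_i)\ge0$. Let $\Sw=\sum_iW_i$, and let $\Opt$ be the expected welfare of the best choice of one allocation per mechanism. The profile is an \emph{$\epsilon$-equilibrium} if $\sum_iR_i\le\epsilon\cdot\Opt$. For $\mathcal V\in\{\SA,\XOS\}$ define
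$$
\PoA_{\mathcal V}(\mathcal M)=\lim_{\epsilon\downarrow0}\ \inf\ \frac{\Sw}{\Opt}.
$$
The infimum is over all markets, priors on $\mathcal V$ with $\Opt>0$, and $\epsilon$-equilibria. Define $\PoA^{\full}_{\mathcal V}(\mathcal M)$ in the same way with deterministic valuations. We have $\PoA_{\mathcal V}\le\PoA^{\full}_{\mathcal V}\le1$. (The infimum is over a non-empty set: give one player a non-zero valuation and a near-best response, and let the others withdraw.)

\paragraph{Configurations and clones.} A \emph{configuration} is a triple $c=(M,D,y)$. Here $M\in\mathcal M$, $D=D_1\times\dots\times D_n$ is a finitely supported product distribution over action profiles, and $y$ is an allocation of $M$. Write $p_i(c)=\E_{a\sim D}[p_i(a)]$.

Draw independent \emph{samples} $s_{h,t}\sim D_h$ for $h\in[n]$ and $t=0,1,2,\dots$. Call $s^0=(s_{h,0})_{h\in[n]}$ the \emph{real profile}. A \emph{clone} of player $i$ is a vector $\tau=(\tau_h)_{h\ne i}$ of non-negative integer labels. It \emph{faces} the samples $s^\tau=(s_{h,\tau_h})_{h\ne i}$.

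A \emph{pattern} $\Pi$ is a list of $k\ge0$ clones $\tau^1,\dots,\tau^k$ with weights $w_\ell\ge0$. Its \emph{size} is $|\Pi|=\sum_\ell w_\ell$. We use two kinds of patterns.
\begin{itemize}
\item An \emph{integral pattern of level $K$} has at most $K$ clones, labels in $\{0,\dots,K\}$, and unit weights. Clones may be repeated.
\item A \emph{fractional pattern} has one clone for each $\tau\in\{0,1\}^{n-1}$, and arbitrary weights.
\end{itemize}

\begin{definition}
Let $s$ consist of the real profile and the samples faced by the clones of $\Pi$. A \emph{plan} assigns to each value of $s$ a finitely supported joint distribution of actions $(a_1,\dots,a_k)$ of player $i$. For each $\ell$, the marginal distribution of $a_\ell$ must not depend on the samples $s^{\tau^\ell}$. Clone $\ell$ receives $B_\ell=x_i(a_\ell,s^{\tau^\ell})$, and the \emph{cost} of the plan is $\sum_\ell w_\ell\,\E[p_i(a_\ell,s^{\tau^\ell})]$.

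Let $Z$ be a bundle determined by $s^0$. For an integral pattern, the plan \emph{covers} $Z$ if $Z\subseteq\bigcup_\ell B_\ell$ with probability one. For a fractional pattern, it covers $Z$ if
$$
\sum_\ell w_\ell\Pr[e\in B_\ell\mid s^0]\ge1\qquad\text{for every $s^0$ in the support of $D$ and every } e\in Z.
$$
\end{definition}

Let $\phi_i(\Pi,c)$ be the infimum cost of covering the \emph{target bundle} $y_i$. Let $\psi_i(\Pi,c)$ be the infimum cost of covering the \emph{real bundle} $x_i(s^0)$. These costs are $\infty$ if there is no cover, and we put $0\cdot\infty=0$.

\paragraph{Formulation.} The variable $z_c$ stands for the number of mechanisms in configuration $c$. The variable $u_i$ stands for the utility of player $i$, and $o_i$ for its value in the optimum. Abbreviate
$$
P_i=\sum_cz_c\,p_i(c),\qquad\Phi_i(\Pi)=\sum_cz_c\,\phi_i(\Pi,c),\qquad\Psi_i(\Pi)=\sum_cz_c\,\psi_i(\Pi,c).
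$$
The primal minimizes $\sum_i(u_i+P_i)$ subject to $\sum_io_i\ge1$ and
\begin{align}
o_i&\le|\Pi|\,u_i+\Phi_i(\Pi)&&\forall i,\Pi,\tag{P1}\label{P1}\\
u_i+P_i&\le|\Pi|\,u_i+\Psi_i(\Pi)&&\forall i,\Pi.\tag{P2}\label{P2}
\end{align}
The dual maximizes $\gamma$ subject to
\begin{align}
\sum_\Pi\alpha_{i\Pi}&\ge\gamma&&\forall i,\tag{D1}\label{D1}\\
\sum_\Pi\Bigl(\alpha_{i\Pi}|\Pi|+\beta_{i\Pi}(|\Pi|-1)\Bigr)&\le1&&\forall i,\tag{D2}\label{D2}\\
\sum_{i,\Pi}\Bigl(\alpha_{i\Pi}\,\phi_i(\Pi,c)+\beta_{i\Pi}\bigl(\psi_i(\Pi,c)-p_i(c)\bigr)\Bigr)&\le\sum_ip_i(c)&&\forall c.\tag{D3}\label{D3}
\end{align}
In both programs the variables are non-negative and only finitely many are non-zero. Let $\gamma_{\fr}$ be the supremum of the dual objective when $\Pi$ ranges over fractional patterns. Let $\gamma_K$ be the supremum when $\Pi$ ranges over integral patterns of level $K$.

\begin{theorem}\label{thm:main}
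For every family $\mathcal M$ and every $K\ge1$,
$$
\PoA_{\XOS}(\mathcal M)=\PoA^{\full}_{\XOS}(\mathcal M)=\gamma_{\fr},
\qquad
\gamma_K\le\PoA_{\SA}(\mathcal M)=\PoA^{\full}_{\SA}(\mathcal M)\le\gamma_K+\frac2K.
$$
\end{theorem}

We first record weak duality. Suppose that $(z,u,o)$ satisfies (\ref{P1}), and satisfies (\ref{P2}) for each player $i$ up to an additive error $r_i$. Multiply these constraints by the $\alpha$ and $\beta$ of a dual solution and add them. This gives
\begin{equation}\label{eq:weak}
\gamma\sum_io_i\le\sum_i(u_i+P_i)+\sum_{i,\Pi}\beta_{i\Pi}\,r_i .
\end{equation}

\begin{lemma}\label{lem:sound}
We have $\PoA_{\XOS}\ge\gamma_{\fr}$ and $\PoA_{\SA}\ge\gamma_K$.
\end{lemma}
\begin{proof}
Fix a market $M_1,\dots,M_m$, priors and a strategy profile. We use integral patterns for subadditive priors and fractional patterns for XOS priors.

\paragraph{Primal variables.} Let $D^j$ be the distribution of the action profile in $M_j$. It is a product distribution because the valuations are independent. For each valuation profile $v$ fix an optimal choice of allocations $(y^j(v))_j$, and let $Y_i(v)$ be the resulting bundle of $i$. Put
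$$
c_j(v)=(M_j,D^j,y^j(v)),\qquad z_c=\sum_j\Pr[c_j(v)=c],\qquad o_i=\E[v_i(Y_i(v))].
$$
Take $u_i$ as in the model. Then $\sum_io_i=\Opt$, and the two meanings of $P_i$ agree.

\paragraph{Feasibility.} Fix $i$ and $\Pi$. Draw independent action vectors $b_{h,t}$, each distributed as the action vector of player $h$. Their $j$-th coordinates serve as the samples in $M_j$. We also draw a valuation profile $v$ and define a set $Z$.
\begin{itemize}
\item For (\ref{P1}), $v$ is independent of all the $b_{h,t}$, and $Z=Y_i(v)$.
\item For (\ref{P2}), $v$ is the profile that generated $b^0=(b_{h,0})_h$, and $Z$ is the bundle of $i$ at $b^0$.
\end{itemize}
We may assume that the relevant cost $\Phi_i(\Pi)$ or $\Psi_i(\Pi)$ is finite. Given $v$ and all the $b_{h,t}$, run a covering plan for $c_j(v)$ in each $M_j$, independently over $j$. Let $B_\ell$ now denote the bundle of clone $\ell$ in the whole market.

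The conditional law of the action vector of clone $\ell$ is a product of marginals, none of which depends on the vectors it faces. So this action vector and $v_i$ are jointly independent of those vectors. Hence $\E[v_i(B_\ell)]$ is at most $u_i$ plus the expected payment of the clone.

We also have $\E[v_i(Z)]\le\sum_\ell w_\ell\,\E[v_i(B_\ell)]$. In the subadditive case this holds pointwise. In the XOS case, condition on $(v,b^0)$ and take an additive function $r\le v_i$ with $r(Z)=v_i(Z)$. The samples with non-zero labels are independent of $(v,b^0)$. The covering condition therefore gives $\sum_\ell w_\ell\,\E[r(B_\ell)\mid v,b^0]\ge r(Z)$, as needed.

Taking the infimum over plans yields (\ref{P1}) and $W_i\le|\Pi|u_i+\Psi_i(\Pi)$. Since $W_i=u_i+P_i-R_i$, constraint (\ref{P2}) holds with error $R_i$.

\paragraph{Price of Anarchy.} By (\ref{eq:weak}), every dual solution satisfies
$$
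\gamma\cdot\Opt\le\Sw+\sum_i\Bigl(1+\sum_\Pi\beta_{i\Pi}\Bigr)R_i .
$$
For a fixed dual solution and an $\epsilon$-equilibrium, the last term is $O(\epsilon)\cdot\Opt$.
\end{proof}

\section{Completeness of the Formulation}\label{sec:complete}

We treat the two valuation classes together. Fix $K\ge1$ and $0<\eta<1/(2n+2)$.
\begin{itemize}
\item In the subadditive case, let $\gamma=\gamma_K$. A pattern is \emph{admissible} if it is integral of level $K$.
\item In the XOS case, let $\gamma=\gamma_{\fr}$. A pattern is \emph{admissible} if it is fractional of size at most $K+2$.
\end{itemize}
Lemma~\ref{lem:sound} gives $\gamma\le1$. Our goal is to show that $\PoA^{\full}\le\gamma+2/K$.

\subsection{A Near-Feasible Primal Solution}

\begin{lemma}\label{lem:primal}
There is a finitely supported $(z,u,o)\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $1-\eta\le\sum_io_i\le1$ and $\sum_i(u_i+P_i)\le\gamma+\eta$.
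\item[(b)] Constraints (\ref{P1}) and (\ref{P2}) hold with additive error $\eta$ for all admissible patterns.
\item[(c)] For each player, in some configuration with $z_c>0$, its real bundle is non-empty with positive probability.
\end{enumerate}
\end{lemma}
\begin{proof}
First take any finite set of patterns of the relevant kind. To each $(z,u,o)$ associate the vector
$$
T(z,u,o)=\Bigl(-\sum_i(u_i+P_i),\ \ \sum_io_i,\ \ \text{the slacks of (\ref{P1})},\ \ \text{the slacks of (\ref{P2})}\Bigr).
$$
Its entries lie in $(-\infty,\infty]$. The real vectors that are coordinatewise at most some $T(z,u,o)$ form a convex cone. We claim that $(-\gamma,1,0,0)$ lies in the closure of this cone.

If not, some vector $(\lambda,\gamma',\alpha,\beta)$ has non-positive inner product with the cone and satisfies $\gamma'>\lambda\gamma$. This vector is non-negative because the cone is downward closed. Test it on the points where a single variable $o_i$, $u_i$ or $z_c$ equals $1$. We obtain (\ref{D1}) for $\gamma'$, and (\ref{D2}) and (\ref{D3}) with their right-hand sides multiplied by $\lambda$. In particular, every infinite cost has multiplier zero. The right-hand sides are non-negative, so we may increase $\lambda$ slightly and assume $\lambda>0$. Dividing by $\lambda$ gives a dual solution of value greater than $\gamma$, a contradiction.

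Put $\eta'=\eta/4$. By the claim, after scaling $o$ down if necessary, (a) and (b) hold with error $\eta'$ for the chosen finite set. In the subadditive case, the admissible patterns already form a finite set.

In the XOS case, choose the patterns of size at most $K+3$ whose weights are multiples of $\eta'2^{1-n}$. Rounding up the weights of an admissible pattern increases its size by at most $\eta'$. It does not increase any covering cost: a clone whose weight rises from $w$ to $w'$ can act as before with probability $w/w'$ and withdraw otherwise. Since $u_i\le2$, property (b) holds with error $3\eta'$.

Finally, obtain (c) by adding suitable configurations with tiny weights. This does not decrease $\Phi_i$ or $\Psi_i$, and it can be done so that $\sum_iP_i$ increases by at most $\eta'$.
\end{proof}

We now raise the utilities, so that covers by many sets become irrelevant. Put
$$
\bar u_i=u_i+\frac{o_i+P_i}{K}+\eta>0,\qquad C_i=(K+1)\,\bar u_i .
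$$
Then $C_i\ge\max\{o_i,\bar u_i+P_i\}$. By (c), every pattern with $\Psi_i(\Pi)<\infty$ has size at least $1$. Hence, for all admissible $\Pi$,
\begin{equation}\label{eq:primal}
|\Pi|\,\bar u_i+\Phi_i(\Pi)\ge o_i-\eta,\qquad|\Pi|\,\bar u_i+\Psi_i(\Pi)\ge\bar u_i+P_i-\eta .
\end{equation}

\subsection{Construction of the Market}

Let $\mathcal C=\{c:z_c>0\}$ and let $L$ be a large integer. Below, $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly over all action vectors and labels.

\paragraph{Mechanisms and strategies.} For $c=(M,D,y)\in\mathcal C$, consider the random array $g=(g_{h,t})_{h\in[n],\,t\in[L]}$ with independent entries $g_{h,t}\sim D_h$. For each array $g$ of positive probability, the market contains $\lceil\Lambda z_c\Pr_c[g]\rceil$ copies of $M$, all \emph{tagged} $(c,g)$. The scale $\Lambda$ is fixed below.

Player $h$ uses the following strategy $\sigma_h$. It picks one label $t_h\in[L]$ uniformly at random, and plays $g_{h,t_h}$ in every copy tagged $(c,g)$.

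For any labels, $(g_{h,t_h})_h$ has law $D$. So, by taking $\Lambda$ large in terms of $L$, we ensure that player $i$ pays at most $\Lambda(P_i+1/L)$ under $\sigma$. Let $X_i(t^0)$ be the bundle of $i$ when the labels are $t^0\in[L]^n$. Let $Y_i$ be the union of its target bundles over all copies. The bundles $Y_1,\dots,Y_n$ can be allocated together.

\paragraph{Effects and prices.} Fix a player $i$. In configuration $c$, the \emph{effect} of an action $a$ is the map $x_i(a,\cdot)$ restricted to the support of $D_{-i}$. There are finitely many effects. The \emph{price} $\pi_c(\xi)$ of an effect $\xi$ is the infimum of $\E_{s\sim D_{-i}}[p_i(a,s)]$ over the actions $a$ with that effect.

Let $d$ be an action vector of $i$ in the market. Let $F^d_c(g)$ be the distribution of the effect of $d$ in a uniformly random copy tagged $(c,g)$, viewed as a Euclidean vector. Put
$$
\pi(d)=\sum_{c\in\mathcal C}z_c\,\E_g\bigl[\langle\pi_c,F^d_c(g)\rangle\bigr].
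$$

\paragraph{Influences.} We use the Efron--Stein decomposition \cite[Section 8.3]{OD}. Every function $F$ of independent coordinates is an orthogonal sum $\sum_SF_S$ over sets of coordinates, with $\E[F\mid g_I]=\sum_{S\subseteq I}F_S$ for every set $I$. Let $Q=n(K+1)$ and define
$$
\Inf_{h,t}(d)=\sum_{c\in\mathcal C}\ \sum_{S\ni(h,t),\ |S|\le Q}\E\bigl\|(F^d_c)_S\bigr\|^2 .
$$
Since $\|F^d_c(g)\|\le1$, these influences sum to at most $Q|\mathcal C|$.

For labels $t=(t_h)_{h\ne i}$ of the opponents, write $O(t)=\{(h,t_h):h\ne i\}$. Call the pair $(d,t)$ \emph{blind} if $\sum_{h\ne i}\Inf_{h,t_h}(d)\le L^{-1/2}$. By Markov's inequality, for every $d$ and uniformly random $t$,
\begin{equation}\label{eq:markov}
\Pr[(d,t)\text{ is not blind}]\le Q|\mathcal C|L^{-1/2}.
\end{equation}
If $(d,t)$ is blind and $|I|\le Q$, then for every $c\in\mathcal C$ and every value of $g_I$,
\begin{equation}\label{eq:blind}
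\E[F^d_c\mid g_I]=\E[F^d_c\mid g_{I\setminus O(t)}]+o(1).
\end{equation}
Indeed, the difference is the sum of $(F^d_c)_S$ over the sets $S\subseteq I$ that meet $O(t)$. Its mean square is at most $L^{-1/2}$. Each value of $g_I$ has probability bounded below independently of $L$, so the difference is small pointwise.

\paragraph{Valuations.} Let $B(d,t)$ be the bundle that $d$ wins when the opponents use the labels $t$. If $(d,t)$ is blind, call $B(d,t)$ a \emph{basic set} with \emph{charge} $\bar u_i+\pi(d)$. There are finitely many pairs of a basic set and a charge. Define
$$
f_i(S)=\min\bigl\{C_i,\ \text{least total charge of a cover of $S$ by basic sets}\bigr\},\qquad v_i=\Lambda f_i .
$$
We use ordinary covers in the subadditive case and fractional covers in the XOS case.

In the first case $f_i$ is clearly monotone and subadditive. In the second case fix a set $S$. By LP duality, and scaling down if needed, there is a non-negative additive function $r$ supported on $S$ such that $r(S)=f_i(S)$ and $r(B)$ is at most the charge of each basic set $B$. Then $r\le f_i$ everywhere. So $f_i$ is XOS.

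\subsection{Equilibrium and Efficiency}

\begin{lemma}\label{lem:dev}
Against $\sigma_{-i}$, every action vector of $i$ has expected utility at most $\Lambda(\bar u_i+o(1))$.
\end{lemma}
\begin{proof}
Fix $d$. By (\ref{eq:markov}) and $f_i\le C_i$, we have $\E_t[f_i(B(d,t))]\le\bar u_i+\pi(d)+o(1)$.

In a copy tagged $(c,g)$, the opponents' actions follow the product $\widehat D_g$ of the empirical distributions of their rows of $g$. Let $\rho_c(g)=\min_s\widehat D_g(s)/D_{-i}(s)\in[0,1]$, where $s$ ranges over the support of $D_{-i}$. Payments are non-negative, so an action with effect $\xi$ pays at least $\rho_c(g)\pi_c(\xi)$ in expectation. By the law of large numbers, $\E_g[\rho_c(g)]=1-o(1)$. The prices are bounded, so the expected payment of $d$ is at least $\Lambda(\pi(d)-o(1))$.
\end{proof}

The next lemma is the main step. It shows that a cheap cover in the market would give a cheap cover by clones.

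\begin{lemma}\label{lem:values}
For every $i$ and every $t^0\in[L]^n$,
$$
f_i(Y_i)\ge o_i-\eta-o(1),\qquad\bar u_i+P_i-\eta-o(1)\le f_i(X_i(t^0))\le\bar u_i+P_i .
$$
\end{lemma}
\begin{proof}
Let $d$ be the action vector that $\sigma_i$ plays with label $t^0_i$. Each $F^d_c$ depends only on $g_{i,t^0_i}$, so $d$ is blind against all labels of the opponents. Also $\pi(d)\le P_i$. Thus $X_i(t^0)$ is a basic set, which proves the upper bound.

For the lower bounds, let $(Z,V)$ be either $(Y_i,o_i)$ or $(X_i(t^0),\bar u_i+P_i)$. We show that $f_i(Z)\ge V-\eta-o(1)$. Since $V\le C_i$, we may assume $f_i(Z)<C_i$. Then $Z$ has a cover of total charge $f_i(Z)$ and of total weight less than $K+1$. Let $I_0=\{(h,t^0_h):h\in[n]\}$. The entries $g_{I_0}$ will play the role of the real profile.

\paragraph{Subadditive valuations.} Suppose that $f_i(Z)\le V-\eta-\delta$ for a fixed $\delta>0$, along a sequence $L\to\infty$ with some choice of $t^0$ for each $L$. The cover consists of $k\le K$ basic sets $B(d_\ell,t^\ell)$. For each $h\ne i$, rename the label $t^0_h$ as $0$, and rename the other labels among $t^1_h,\dots,t^k_h$ injectively into $\{1,\dots,K\}$. This turns $t^1,\dots,t^k$ into an admissible pattern $\Pi$. Passing to a subsequence, assume that $\Pi$ is the same for all $L$.

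Let $I=I_0\cup\bigcup_\ell O(t^\ell)$, so that $|I|\le Q$. For each $c\in\mathcal C$, draw $g$ and then one uniformly random copy tagged $(c,g)$. Let $s=g_I$, and let $\xi_\ell$ be the effect of $d_\ell$ in that copy. After the renaming, $s$ has exactly the law of the samples of $\Pi$. The tuple $(s,\xi_1,\dots,\xi_k)$ ranges over a finite set that does not depend on $L$. Passing to a further subsequence, assume that its law converges for every $c$. The limit laws have three properties.
\begin{enumerate}
\item The bundles $\xi_\ell(s^{\tau^\ell})$ cover the target bundle, or the real bundle, with probability one. This holds for each $L$, because every good of $Z$ is covered.
\item The law of $\xi_\ell$ given $s$ does not depend on $s^{\tau^\ell}$. For each $L$ this law is $\E[F^{d_\ell}_c\mid g_I]$, so the property follows from (\ref{eq:blind}).
\item The sum $\sum_cz_c\sum_\ell\E[\pi_c(\xi_\ell)]$ is the limit of $\sum_\ell\pi(d_\ell)$. So it is at most $V-\eta-\delta-k\bar u_i$.
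\end{enumerate}
Replace each effect by an action with that effect whose expected payment is close to its price. By the first two properties we obtain a covering plan for every $c$. The action of each clone is independent of the samples it faces, so the cost of the plan is arbitrarily close to $\sum_\ell\E[\pi_c(\xi_\ell)]$. The third property now contradicts (\ref{eq:primal}).

\paragraph{XOS valuations.} Let the cover give weight $\lambda_j$ to the basic set $B(d_j,t^j)$, for $j=1,2,\dots$. Define the \emph{type} $\tau\in\{0,1\}^{n-1}$ of $j$ by setting $\tau_h=0$ exactly when $t^j_h=t^0_h$. Let $w_\tau$ be the total weight of type $\tau$. These weights form a fractional pattern of size less than $K+1$.

For each $c$ define a plan in which the clones act independently given the samples. A clone of weight zero withdraws. Any other clone $\tau$ picks an index $j$ of type $\tau$ with probability $\lambda_j/w_\tau$. It then draws an effect from
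$$
\E\bigl[F^{d_j}_c\mid g_{I_0\setminus O(t^j)}\bigr],\qquad\text{evaluated at }g_{I_0}=s^0,
$$
and plays an action with this effect whose expected payment is within $1/L$ of its price. This rule reads only $s_{i,0}$ and the samples $s_{h,0}$ with $\tau_h=1$. The clone faces none of these, so we have a plan. The costs of these plans, weighted by $z_c$, sum to $\sum_j\lambda_j\pi(d_j)+o(1)$.

Fix $c$, a real profile $s^0$, and a good $e$ that must be covered at $s^0$. Draw $g$ conditioned on $g_{I_0}=s^0$, and then a uniformly random copy tagged $(c,g)$. Let $\xi_j$ be the effect of $d_j$ in this copy. The good $e$ of this copy belongs to $Z$. Averaging its covering constraint gives
$$
\sum_j\lambda_j\Pr\bigl[e\in\xi_j(g_{O(t^j)})\bigr]\ge1 .
$$
If $j$ has type $\tau$, then $g_{O(t^j)}$ has the law of $s^\tau$ given $s^0$. Given these entries, $\xi_j$ has law $\E[F^{d_j}_c\mid g_{I_0\cup O(t^j)}]$. By (\ref{eq:blind}), this is within $o(1)$ of the law used by the plan. Since $\sum_j\lambda_j<K+1$, the plan satisfies
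$$
\sum_\tau w_\tau\Pr[e\in B_\tau\mid s^0]\ge1-o(1).
$$
Multiply all weights by a common factor $1+o(1)$. The plans become exact covers, and the pattern stays admissible for large $L$. Inequality (\ref{eq:primal}) now gives $V-\eta\le(1+o(1))f_i(Z)+o(1)$. Since $f_i(Z)\le C_i$, the bound follows.
\end{proof}

\begin{proof}\emph{of Theorem~\ref{thm:main}.}
Consider the full-information market constructed above. By Lemma~\ref{lem:values}, player $i$ has utility at least $\Lambda(\bar u_i-\eta-o(1))$ under $\sigma$. By Lemma~\ref{lem:dev}, its regret is at most $\Lambda(\eta+o(1))$. Lemmas~\ref{lem:primal} and~\ref{lem:values} also give
\begin{align*}
\Opt/\Lambda&\ge\sum_if_i(Y_i)\ge1-(n+1)\eta-o(1),\\
\Sw/\Lambda&\le\sum_i(\bar u_i+P_i)\le\gamma+\frac{1+\gamma+\eta}{K}+(n+1)\eta .
\end{align*}
So, for any $\epsilon>0$, the profile $\sigma$ is an $\epsilon$-equilibrium once $\eta$ is small and $L$ is large. Letting $L\to\infty$ and then $\eta\to0$, and using Lemma~\ref{lem:sound}, we get
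$$
\gamma\le\PoA\le\PoA^{\full}\le\gamma+\frac2K .
$$
This holds for every $K$. Hence $\PoA=\PoA^{\full}$ for both classes, and for XOS the common value is $\gamma_{\fr}$.
\end{proof}

\paragraph{Remark.} The error $2/K$ does not depend on $n$ or on the mechanisms. For a format defined for any number of players, the theorem therefore remains true after taking the infimum over $n$.

\section{Pay-Your-Bid Mechanisms with Subadditive Players}\label{sec:pyb}

\paragraph{Model.} Let $\mu\ge1$. A mechanism is \emph{$\mu$-covered} if there are thresholds $\theta_i(y_i,a_{-i})\ge0$ with two properties.
\begin{enumerate}
\item For every allocation $y$, player $i$ and $b>0$, there is an action \emph{bid $b$ for $y_i$}. It never pays more than $b$. It wins a superset of $y_i$ if $b>\theta_i(y_i,a_{-i})$, and it pays nothing if $b<\theta_i(y_i,a_{-i})$.
\item For every allocation $y$ and action profile $a$, we have $\sum_i\theta_i(y_i,a_{-i})\le\mu\sum_ip_i(a)$.
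\end{enumerate}
This is the property behind the analyses of greedy auctions by Lucier and Borodin \cite{LB} and of revenue covering by Hartline, Hoy and Taggart \cite{HHT}. The first-price auction is $1$-covered. The pay-your-bid greedy matching auction, in which the players are the edges of a graph, is $2$-covered.

Let $H_r=1+\frac12+\dots+\frac1r$. For $r\ge1$ and $H_r\le\mu\le H_{r+1}$, define
$$
\Gamma(\mu)=\frac1\mu\left(\frac r{r+1}+\frac{\mu-H_r}{r+2}\right).
$$
Thus $\Gamma(1)=1/2$, which is the bound of \cite{FFGL}, and $\Gamma(2)=47/120$. On the interval $[1,3/2]$ we have $\Gamma(\mu)=\frac13+\frac1{6\mu}$.

\subsection{A Dual Solution}

\begin{theorem}\label{thm:covered}
Every family of $\mu$-covered mechanisms has $\PoA_{\SA}\ge\Gamma(\mu)\ge(1-2e^{-\mu})/\mu$.
\end{theorem}
\begin{proof}
For $k\ge2$, let $\Pi_k$ be the integral pattern with clones $(\ell,\dots,\ell)$ for $1\le\ell\le k$. Fix a configuration $c$ and a player $i$. The clones face independent copies $\theta^1,\dots,\theta^k$ of the threshold $\theta=\theta_i(y_i,s^0_{-i})$.

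\paragraph{Plans.} The clones run a second-price procurement auction among themselves. Let $m_\ell=\min_{\ell'\ne\ell}\theta^{\ell'}$. Take $\delta>0$ smaller than every gap between distinct points of $\{0\}\cup\mathrm{supp}(\theta)$. Clone $\ell$ bids $m_\ell+\delta$ if $\ell$ is smaller than every index $\ell'\ne\ell$ that attains $m_\ell$. Otherwise it bids $m_\ell-\delta$, or withdraws if $m_\ell=0$.

The clone of least index among those with the lowest threshold wins $y_i$. It pays at most the second-lowest threshold plus $\delta$, and no other clone pays. With $q(t)=\Pr[\theta>t]$, we get
$$
\phi_i(\Pi_k,c)\le\int_0^\infty\Bigl(k\,q(t)^{k-1}-(k-1)\,q(t)^k\Bigr)dt .
$$
After division by $k(k-1)$ these bounds telescope:
\begin{equation}\label{eq:telescope}
\sum_{k\ge2}\frac{\phi_i(\Pi_k,c)}{k(k-1)}\le\int_0^\infty\sum_{k\ge2}\left(\frac{q(t)^{k-1}}{k-1}-\frac{q(t)^k}{k}\right)dt=\E[\theta].
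\end{equation}

\paragraph{Dual Variables.} For every player set
$$
\alpha_{i\Pi_k}=\frac1{\mu k(k-1)}\quad(2\le k\le r+1),\qquad\alpha_{i\Pi_{r+2}}=\frac{\mu-H_r}{\mu(r+2)},
$$
and set all other $\alpha$ and all $\beta$ to zero.

\paragraph{Feasibility.} We have $\sum_k\alpha_{i\Pi_k}=\Gamma(\mu)$ and $\sum_kk\,\alpha_{i\Pi_k}=1$, which give (\ref{D1}) and (\ref{D2}). Also $\alpha_{i\Pi_k}\le1/(\mu k(k-1))$ for every $k$. By (\ref{eq:telescope}), the left side of (\ref{D3}) is at most $\frac1\mu\sum_i\E[\theta_i(y_i,s^0_{-i})]\le\sum_ip_i(c)$.

\paragraph{Price of Anarchy.} Lemma~\ref{lem:sound} gives $\PoA_{\SA}\ge\Gamma(\mu)$. For the second inequality put $x=\mu-H_r\le1/(r+1)$. Then
$$
e^\mu\bigl(1-\mu\Gamma(\mu)\bigr)=\frac{e^{H_r+x}}{r+1}\left(1-\frac{r+1}{r+2}\,x\right)\le\exp\left(H_r-\ln(r+1)+\frac1{(r+1)(r+2)}\right).
$$
The exponent is less than $0.48$ for $r=1$. For $r\ge2$ it is less than $0.578+1/12$, because $H_r-\ln(r+1)$ increases to Euler's constant. Both numbers are less than $\ln2$.
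\end{proof}

\subsection{A Primal Solution}

Consider a single-item first-price auction between two players with a \emph{bid preference}. The bid of the favored player is multiplied by $\mu$ before the comparison, and this player wins ties. The winner pays its own bid. Let $\mathcal M_\mu$ consist of the two such auctions, one favoring each player. Both are $\mu$-covered.

No guarantee above $1/\mu$ is possible. Indeed, if the favored player has value $1/\mu$ and the other has value $1$, then truthful bidding is an equilibrium. So Theorem~\ref{thm:covered} is optimal up to the factor $1-2e^{-\mu}$. For small $\mu$, Theorem~\ref{thm:main} shows that it is exactly optimal.

\begin{theorem}\label{thm:tight}
For $1\le\mu\le3/2$, we have $\PoA_{\SA}(\mathcal M_\mu)=\frac13+\frac1{6\mu}$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:covered}, it suffices to show that $\gamma_K\le\frac13+\frac1{6\mu}$ for every $K$.

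\paragraph{Primal variables.} Fix $q\in(0,1/2]$, an integer $N\ge2$ and a small $\delta>0$. In each of the two auctions use the following configuration.
\begin{itemize}
\item The favored player bids $j/\mu$ with probability $q/N$ for each $j\in[N]$, and $0$ otherwise.
\item The other player bids $j$ with probability $\delta/N$ for each $j\in[N]$, and $0$ otherwise.
\item The target gives the item to the player who is not favored.
\end{itemize}
Give both configurations the weight $z=1/(qN)$, and set $u_i=1$ and $o_i=3-q$. Write $\bar P=(N+1)/(2\mu N)$, which is $z$ times the expected bid of the favored player. Then $P_i\le\bar P+\delta/q\le1$ for small $\delta$. The empty pattern has infinite costs, so consider a pattern with $k\ge1$ clones.

\paragraph{Covering the target.} Constraint (\ref{P1}) is immediate for $k\ge3$. For $k\le2$ we use the configuration in which $i$ is not favored. A single clone must always bid more than $N$, so $\Phi_i\ge1/q\ge2$.

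For two clones with bids $b_1$ and $b_2$, both face a positive bid with probability at least $q^2$. On this event one of them must win. Each bid is independent of the bid it faces, so clone $\ell$ beats a positive bid with probability at most $q\,\E[b_\ell]/N$. Hence $\E[b_1+b_2]\ge qN$. A clone pays its bid whenever it faces $0$, so $\Phi_i\ge z(1-q)qN=1-q$. Thus (\ref{P1}) holds.

\paragraph{Covering the real bundle.} Constraint (\ref{P2}) is immediate for $k\ge2$. For $k=1$ we use the configuration in which $i$ is favored. Let $j/\mu$ be the real bid of $i$.

Suppose the clone has label $0$. It does not see the opponent's real bid, and it must win when that bid is $j$. So it bids at least $j/\mu$. Suppose instead that it has another label. Whenever the opponent's real bid is $0$, it must beat every possible bid, so it pays at least $N/\mu$.

In both cases the clone pays at least $j/\mu$ whenever the opponent's real bid is $0$. Hence $\Psi_i\ge(1-\delta)\bar P$, and (\ref{P2}) holds with error $\delta+\delta/q$.

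\paragraph{Bounding primal and dual.} Apply (\ref{eq:weak}) to any dual solution and let $\delta\to0$. This gives $\gamma(3-q)\le1+\bar P$. Letting $q\to0$ and $N\to\infty$ yields $\gamma\le\frac13+\frac1{6\mu}$.
\end{proof}

\paragraph{Remark.} Use the same configurations with $u_i=P_i$, $o_i=2u_i+1-q$ and small $q$. The same argument gives $\gamma_2\le1/(\mu+1)$. This is strictly below the PoA for $1<\mu\le3/2$. So no proof with two clones is tight for this auction, while three clones suffice.

\section{Conclusion}

For simultaneous mechanisms with XOS or subadditive players, linear programming duality determines the price of anarchy. Covers by clones prove every guarantee strictly below it, and full-information instances come arbitrarily close to it.

Several questions remain. For which mechanisms is the same value approached by exact equilibria, as it is for first-price auctions \cite{CKST}? Can the formulation handle no-overbidding restrictions, under which the available actions depend on the valuation? Is there a complete formulation for submodular players, or for sequential composition?

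\end{document}
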